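\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\title[Products of anisotropic tori]{Birational properties of products of anisotropic tori.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{definition}[theorem]{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\kb}{{\bar k}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
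\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\pf}{\noindent{\sc Proof.} }

\begin{document}
\begin{abstract}
We solve the birational classification problem for products of algebraic tori with independent splitting fields and sparse character lattices. We find all rationally connected fibrations and all birational automorphisms of such a product, and show that any torus birational to it is isomorphic to it. For two factors we obtain an analogue of the Jung--van der Kulk theorem.
\end{abstract}
\maketitle

\section{Definitions and results.}

The classification of algebraic tori over a field $k$ up to {\it stable} birational equivalence was reduced to a question on Galois lattices by Voskresenskii, Endo--Miyata and Colliot-Th\'el\`ene--Sansuc (see \cite{Vos}, \cite{CTS}, and \cite{HY} for small dimensions). Birational equivalence itself is much less understood. The rational tori are known in dimensions up to 3 (\cite{Vos}, \cite{Kun}), but no general criterion is available even for rationality (\cite{FHY}, remark 2.10). A complete answer for a given torus should list the tori birational to it, its fibrations with rationally connected fibres, and its birational automorphisms. We give such an answer for a class of tori with any number of simple factors.

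Let $T$ be a $k$-torus, $M$ and $N$ its lattices of characters and cocharacters, and $H\subset GL(M)$ the Galois group of its splitting field.

\begin{definition}\label{sparse}
A torus $T\ne 1$ is called sparse if $-1\in H$, $H^1(H,N)=0$, and
$$
\max_{h\in H}\,\la hu,w\ra\ge 9\quad\mbox{for all non-zero } u\in M,\ w\in N.
$$
\end{definition}

There are many such tori. A cyclic extension of degree $2p$ and an ideal class of $\ZZ[\zeta_p]$ define a torus of dimension $p-1$, and the proportion of classes giving a sparse torus tends to 1 as the prime $p$ grows (proposition \ref{examples}).

For a product $T=T_1\times\dots\times T_r$ and a set of indices $J$, write $T_J=\prod_{j\in J}T_j$.

\begin{definition}
An elementary transformation of $T$ is a map
$$
(x_1,\dots,x_r)\mapsto(x_1,\dots,x_i\cdot\varphi,\dots,x_r),
$$
where $\varphi:T/T_i\dashrightarrow T_i$ is a rational map over $k$ depending on the other coordinates. The group generated by these maps is denoted by $E(T)$.
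\end{definition}

\begin{theorem}\label{main}
Let $T=T_1\times\dots\times T_r$ be a product of sparse tori over a field $k$ of characteristic $0$, whose splitting fields are linearly disjoint over $k$. Then:
\begin{itemize}
\item[(i)] for any dominant rational map $\pi:T\dashrightarrow S$ with rationally connected geometric generic fibre, there are $\gamma\in E(T)$, a set $J$ and a birational map $\beta:T_J\dashrightarrow S$ such that $\pi\circ\gamma=\beta\circ\pr_J$. If $\pi$ comes from a Mori fibration birational to $T$, then $|J|=r-1$. The torus $T$ is not ruled;
\item[(ii)] any $k$-torus birational to $T$ is isomorphic to $T$;
\item[(iii)] $\Bir(T)$ is generated by $E(T)$ and the group automorphisms of the factors;
\item[(iv)] if $r=2$, then $E(T)$ is the amalgamated product $A_1*_{T(k)}A_2$, where $A_i$ is generated by the translations and the elementary transformations changing $x_i$.
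\end{itemize}
All varieties and maps here are defined over $k$.
\end{theorem}

The main case is $r\ge2$, where $E(T)$ depends on arbitrary rational maps. Statements (iii) and (iv) are parallel to the description of the automorphisms of the affine plane \cite{vdK}. The analogue of (iii) fails for ${\mathbb A}^3$ \cite{SU} and for the complex Cremona groups of rank at least 3 \cite{BLZ}; here it holds for any number of factors.

Two earlier results are close to ours. Pukhlikov \cite{P2} proved that a product of suitable birationally superrigid Fano varieties has no fibrations with rationally connected fibres other than the projections. In his situation maximal singularities do not occur, while in ours they occur and have to be untwisted. Cheltsov, Dubouloz and Kishimoto \cite{CDK} studied equivariant birational maps of toric Fano varieties for finite groups containing many translations. We have only the Galois group at our disposal.

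We use the method of maximal singularities \cite{IM}. As for del Pezzo fibrations (\cite{P1}, \cite{Gr}), the point is to compare the threshold of canonical adjunction of a linear system with its degree on a fibre. It is convenient to define the former without choosing a model. Let $\G=\Gal(\kb/k)$. For a geometrically integral $k$-variety $Z$, let $\Val(Z)$ be the set of divisorial valuations of $\kb(Z)$ with value group $\ZZ$. For a non-zero finite-dimensional $\kb$-subspace $V\subset\kb(Z)$ put $v(V)=\min_{f\in V}v(f)$. The product of two subspaces is the span of the products of their elements. We call $V$ {\it invariant} if each $g\in\G$ takes it to $f_gV$ for some function $f_g$.

\begin{definition}\label{system}
A system on $Z$ is a triple $\D=(V,t,b)$, where $V$ is an invariant subspace, $t>0$ is rational, and $b:\Val(Z)\to\QQ_{\ge0}$ is a $\G$-invariant function that vanishes on all but finitely many prime divisors of any normal model of $Z_\kb$. We say that $K_Z+\D$ is effective if for some $m>0$ there is a non-zero rational $m$-canonical form $\sigma$ on $Z_\kb$ with
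\begin{equation}\label{eff}
\tfrac1m\ord_v\sigma\ge t\,v(V)-b(v)\quad\mbox{for all } v\in\Val(Z).
\end{equation}
The adjunction threshold $c(V)$ is the supremum of the numbers $1/t$ for which $K_Z+(V,t,0)$ is effective, or $0$ if there are none.
\end{definition}

Effectivity does not change when $V$ is multiplied by a function. Put $s\D=(V,st,sb)$. If $K_Z+s\D$ is effective for some rational $0<s\le 1$, then so is $K_Z+\D$: multiply a power of $\sigma$ by a power of an element of $V$.

In section \ref{sec2} we define the degree $n_i(V)\in\frac12\ZZ_{\ge0}$ of $V$ along the factor $T_i$. It is half of the lattice width of a Newton polytope. Theorem \ref{main} is deduced from the following formula.

\begin{theorem}\label{threshold}
For $T$ as in theorem \ref{main} and any invariant subspace $V\subset\kb(T)$,
$$
c(V)=\min\{n_i(\gamma^*V):\ \gamma\in E(T),\ 1\le i\le r\}.
$$
\end{theorem}

We do not classify arbitrary tori. In particular, nothing is proved here about the tori with character lattice $\ZZ[\zeta_n]$, which are not sparse.

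From now on $k$ has characteristic 0. Divisors, valuations and functions are taken over $\kb$ unless we say otherwise.

\section{Varieties fibred in tori.}\label{sec2}

\subsection{Valuations and degrees.}
Let $T$ be a torus, $Y$ a geometrically integral variety (possibly a point), and $K=\kb(Y)$. The field $\kb(T\times Y)$ is the fraction field of the factorial ring $K[M]$ of Laurent polynomials $f=\sum f_u\chi^u$. Its prime divisors will be called {\it horizontal}. Let $\Omega$ be the wedge product of the forms $d\log\chi^u$ over a basis of $M$.

For a subspace $V\subset K[M]$, let $\Newt(V)$ be the convex hull of the exponents occurring in its elements. The Newton polytope of a horizontal divisor is that of its equation; it is defined up to translation. For a polytope $P\subset M_\RR$ put
$$
\ell(P)=\sup\{\lambda\ge 0:\ [x,x+\lambda u]\subset P\mbox{ for some }x\in M_\RR,\ u\in M\setminus\{0\}\}.
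$$
Clearly $\ell(P)\le\ell(P+Q)$, and $\ell(\Newt f)\ge1$ if $f\ne0$ is not a unit.

Let $v\in\Val(T\times Y)$. Its restriction to $K$ is $e\nu$, where either $e\ge1$ and $\nu\in\Val(Y)$, or $e=0$. Define $w\in N$ by $v(\chi^u)=\la u,w\ra$, and put
$$
v^T\Big(\sum f_u\chi^u\Big)=\min_u v(f_u\chi^u).
$$
Choose a transcendence basis $y_1,\dots,y_s$ of $K$ and put $\eta_0=d\log y_1\wedge\dots\wedge d\log y_s$. If $e\ge1$, take $y_1$ to be a uniformizer of $\nu$ and the other $y_i$ to be units with algebraically independent residues, so that $\ord_\nu\eta_0=-1$. Set
$$
a=\ord_v(\Omega\wedge\eta_0)+1.
$$
This integer is non-negative, since a product of logarithmic forms has at most simple poles. For any non-zero rational $m$-canonical form $\eta$ on $Y$,
\begin{equation}\label{order}
\tfrac1m\ord_v(\Omega^{m}\otimes\eta)=a-1+e\left(\tfrac1m\ord_\nu\eta+1\right),
\end{equation}
where the last term is absent for $e=0$.

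If $e=0$ and $w=0$, then $v$ has a centre on the regular scheme $\mathop{\rm Spec}K[M]$, and $a$ is its log discrepancy. So in this case either $v$ is a horizontal divisor and $a=1$, or $a\ge2$.

The next lemma is our only estimate of singularities. Its proof uses the well-known way of bounding discrepancies by a Frobenius splitting (cf. \cite{HW}).

\begin{lemma}\label{key}
For any non-zero $f\in K[M]$ we have
$$
v(f)\le v^T(f)+a\cdot\ell(\Newt f).
$$
In particular, $v=v^T$ if $a=0$.
\end{lemma}

\pf Take a vertex of the convex hull of those $u$ for which $v(f_u\chi^u)=v^T(f)$, and divide $f$ by the corresponding term. Then $f_0=1$, all terms of $f$ have non-negative order, and the non-zero exponents of the terms of order 0 lie in an open half-space. Hence the coefficient $c_l\in K$ of $\chi^0$ in $f^l$ is the sum of 1 and terms of positive order. Thus $v(c_l)=0$ for every $l\ge1$.

Put $\omega=\Omega\wedge\eta_0$. Choose a smooth affine model of $T\times Y$ on which $v$ is given by a smooth irreducible divisor $\{z=0\}$. Shrink it so that $f$ and its terms are powers of $z$ times units, and $\omega$ is $z^{a-1}$ times a nowhere vanishing form. Spread these data out over a finitely generated $\ZZ$-algebra and pass to a geometric fibre over a general closed point. We obtain the same situation over an algebraically closed field of arbitrarily large characteristic $p$, with the same orders of $f$, of its terms and of $\omega$. The argument above still gives $v(c_l)=0$ for all $l$.

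Let $C$ be the Cartier operator on rational forms of top degree (\cite{BK}, \S1.3). It is additive, preserves regular forms, kills exact forms, fixes $\omega$, and satisfies $C(g^p\theta)=gC(\theta)$. Therefore $\ord_vC(\theta)\ge\lfloor\frac1p\ord_v\theta\rfloor$, whence
\begin{equation}\label{cartier}
\ord_vC(\theta)+1\ge\tfrac1p(\ord_v\theta+1).
\end{equation}
If $u\notin pM$ and $g$ is a function on $Y$, then $g\chi^u\omega$ is exact. Indeed, let $z_1,\dots,z_n$ be the characters of the chosen basis, and let the first coordinate $u_1$, say, be prime to $p$. Then
$$
d(g\chi^u\,d\log z_2\wedge\dots\wedge d\log z_n\wedge\eta_0)=u_1g\chi^u\omega .
$$

Fix $\lambda>\ell(\Newt f)$ and put $l=\lfloor p/\lambda\rfloor$. Since $0\in\Newt f$, the polytope $l\Newt f$ contains no non-zero point of $pM$. So $C(c_l^{-1}f^l\omega)=\omega$, and (\ref{cartier}) gives
$$
pa\ge l\,v(f)+a.
$$
Letting $p\to\infty$, we get $v(f)\le\lambda a$. This proves the inequality. The last assertion follows, since always $v\ge v^T$. \qed

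\medskip
Call a torus {\it simple} if it has dimension at least 2 and $M_\QQ$ is irreducible. A sparse torus is simple: otherwise there would be non-zero $u$ and $w$ with $|\la hu,w\ra|\le1$ for all $h$. Let $T$ be simple and let $P\subset M_\RR$ be a $\G$-invariant rational polytope. Then either $P=\{0\}$, or $0$ is an interior point of $P$. Put
$$
h_P(w)=-\min_{x\in P}\la x,w\ra,\qquad n(P)=\min_{w\in N\setminus\{0\}}h_P(w).
$$
Thus $n(P)=0$ only for $P=\{0\}$.

\begin{lemma}\label{chord}
If $T$ is sparse, then $\ell(P)\le\frac29n(P)$.
\end{lemma}

\pf We have $P=-P$. So if $[x,x+\lambda u]\subset P$, then $\frac\lambda2hu\in P$ for all $h\in H$. Pairing these points with a vector $w$ such that $h_P(w)=n(P)$ gives $\frac92\lambda\le n(P)$. \qed

\medskip
Let $\D=(V,t,b)$ be a system on $T\times Y$. Write $V=gV^\circ$, where the elements of $V^\circ\subset K[M]$ have no common prime factor. The polytope
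$$
P(\D)=t\Newt(V^\circ)+\sum_{G\ \rm horizontal}b(G)\Newt(G)
$$
is well defined and $\G$-invariant up to translation. We place its barycentre at the origin, which makes it invariant. The number $n(\D)=n(P(\D))$ is called the {\it degree} of $\D$ along $T$. For $\D=(V,1,0)$ we write $P(V)$ and $n(V)$. If $T$ is sparse, $P(V)$ is a symmetric translate of a lattice polytope, so $n(V)\in\frac12\ZZ$.

For a primitive $w\in N$, let $v_w\in\Val(T\times Y)$ be the {\it monomial} valuation $v_w(\sum f_u\chi^u)=\min\{\la u,w\ra: f_u\ne0\}$. It has $e=a=0$.

\begin{lemma}\label{easy}
Let $T$ be simple, let $V=gV^\circ$ be invariant, and let $x_0$ be the barycentre of $\Newt(V^\circ)$. Then $c(V)\le n(V)$. If $Y$ is a point and $\sigma$ satisfies (\ref{eff}) with $b=0$, $t=1/n(V)$ and $m$ sufficiently divisible, then $\sigma$ is a constant multiple of $g^{mt}\chi^{mtx_0}\Omega^m$.
\end{lemma}

\pf Let $\sigma$ satisfy (\ref{eff}) for $(V,t,0)$. Passing to a power, write $\sigma=fg^{mt}\chi^{mtx_0}(\Omega\wedge\eta_0)^m$. The conditions at horizontal divisors say that $f\in K[M]$. The condition at $v_w$ says that
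$$
\la u,w\ra\ge m\,(1-t\,h_{P(V)}(w))
$$
for every exponent $u$ of $f$. Take $w$ with $h_{P(V)}(w)=n(V)$ and add these inequalities over its Galois orbit. The sum of the orbit is zero, so $t\,n(V)\ge1$. In the case of equality, $u$ is orthogonal to the orbit. The orbit spans $N_\QQ$, so $u=0$. \qed

\subsection{The direct image of a system.}\label{image}
Now let $T$ be sparse, and let $\D=(V,t,b)$ be a system on $T\times Y$ with
$$
1\le n(\D)<9/8.
$$
Put $P=P(\D)$. By lemma \ref{chord}, $\ell(P)<\frac14$. We shall construct a system $\D_Y$ on $Y$. Its two parts correspond to the moduli part and the discriminant in the canonical bundle formula \cite{Kaw}. They are written down by means of convex functions, as in the theory of torus actions \cite{AH}.

Choose equations $g_G$ of the horizontal divisors and a sufficiently divisible integer $d>0$, and set
$$
W=\chi^{u_0}(V^\circ)^{dt}\prod_G g_G^{\,d\,b(G)}\subset K[M],
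$$
where $u_0$ is chosen so that $\Newt(W)=dP$. For a given $d$, the space $W$ is unique up to a factor from $K^*$, and each element of $\G$ multiplies it by such a factor. Clearly $K_{T\times Y}+\D$ is effective if and only if $K_{T\times Y}+(W,\frac1d,b)$ is.

Let $W_u\subset K$ be the space of coefficients of $\chi^u$ in the elements of $W$. Below, $u$ runs over the exponents with $W_u\ne0$. For $x\in P$, let $\Lambda_x$ be the polytope of collections $\lambda_u\ge0$ with $\sum\lambda_u=1$ and $\sum\lambda_uu=dx$. For $\nu\in\Val(Y)$ define a convex function on $P$ by
$$
\psi_\nu(x)=\tfrac1d\min_{\lambda\in\Lambda_x}\sum\lambda_u\,\nu(W_u).
$$
Choose an integer $q>0$ such that the vertices of $q\Lambda_0$ are integral, and put
$$
R=\sum_{\lambda}\ \prod_uW_u^{\,q\lambda_u}\subset K,
$$
where $\lambda$ runs over the vertices of $\Lambda_0$. The space $R$ is invariant, and
$$
\nu(R)=qd\,\psi_\nu(0).
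$$

For $\nu\in\Val(Y)$ and $w\in N$, the formula
$$
v_{\nu,w}\Big(\sum f_u\chi^u\Big)=\min_u\,(\nu(f_u)+\la u,w\ra)
$$
defines an element of $\Val(T\times Y)$. Set
\begin{gather*}
\kappa_\nu(w)=\psi_\nu(0)-\tfrac1dv_{\nu,w}(W)=\psi_\nu(0)-\min_{x\in P}\,(\psi_\nu(x)+\la x,w\ra)\ \ge 0,\\
b_Y(\nu)=\min\Big\{\tfrac12,\ \min_{w\in N}\big(\kappa_\nu(w)+b(v_{\nu,w})\big)\Big\}.
\end{gather*}
The inner minimum is attained, since $\kappa_\nu(w)\to\infty$ as $w\to\infty$. The numbers $\kappa_\nu(w)$ do not change when $W$ is multiplied by an element of $K^*$. Hence $\kappa_{g\nu}(gw)=\kappa_\nu(w)$ for $g\in\G$, and $b_Y$ is invariant. For all but finitely many prime divisors $\nu$ of a normal model of $Y$, we have $\psi_\nu=0$ and $b(v_{\nu,0})=0$, so $\kappa_\nu(0)=b_Y(\nu)=0$. Thus
$$
\D_Y=(R,\tfrac1{qd},b_Y)
$$
is a system on $Y$.

\begin{proposition}\label{lift}
If $K_Y+\D_Y$ is effective, then $K_{T\times Y}+\D$ is effective. (If $Y$ is a point, the hypothesis holds trivially.)
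\end{proposition}

\pf Let $\eta$ be an $m$-canonical form on $Y$ with $\frac1m\ord_\nu\eta\ge\psi_\nu(0)-b_Y(\nu)$ for all $\nu$. Put $\sigma=\Omega^m\otimes\eta$. We check that
\begin{equation}\label{goal}
\tfrac1m\ord_v\sigma\ge\tfrac1dv(W)-b(v)
\end{equation}
for each $v\in\Val(T\times Y)$. Let $e,\nu,w,a$ be attached to $v$ as above. Lemma \ref{key}, applied to an element of $W$ on which $v^T$ is minimal, gives
\begin{equation}\label{bound}
\tfrac1dv(W)\le\tfrac1dv^T(W)+\tfrac a4 .
\end{equation}

Suppose that $e=0$. Then the left side of (\ref{goal}) is $a-1$. If $w\ne0$, then $\frac1dv^T(W)=-h_P(w)\le-1$, and (\ref{bound}) suffices. If $w=0$ and $a\ge2$, then $v^T(W)=0$ and $a-1\ge\frac a4$. Otherwise $v$ is a horizontal divisor, $a=1$ and $\frac1dv(W)=b(v)$.

Suppose that $e\ge1$. By (\ref{order}),
\begin{equation}\label{vert}
\tfrac1m\ord_v\sigma\ge a-1+e\psi_\nu(0)+e(1-b_Y(\nu)).
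\end{equation}
On the other hand,
$$
\tfrac1dv^T(W)=\min_{x\in P}\,(e\psi_\nu(x)+\la x,w\ra)\le e\psi_\nu(0).
$$
Since $b_Y\le\frac12$, inequality (\ref{goal}) follows whenever $a-1+\frac e2\ge\frac a4$. This leaves only the case $e=1$, $a=0$. Then $v=v_{\nu,w}$ by lemma \ref{key}, and the right side of (\ref{vert}) is
$$
\psi_\nu(0)-b_Y(\nu)\ge\psi_\nu(0)-\kappa_\nu(w)-b(v)=\tfrac1dv(W)-b(v).
$$
So (\ref{goal}) holds in all cases. \qed

\section{Products of sparse tori.}

Until subsection \ref{ex}, $T=T_1\times\dots\times T_r$ is as in theorem \ref{main}, and $M_i$, $N_i$, $H_i$ refer to $T_i$. The assumption on the splitting fields means that $\G$ maps onto $\prod H_i$. As an $H_i$-module, $N_i\otimes M_j$ with $j\ne i$ is a sum of copies of $N_i$, so its $H^0$ and $H^1$ vanish. The inflation-restriction sequence then gives
\begin{equation}\label{coh}
H^0(\G,N_i\otimes M_j)=H^1(\G,N_i\otimes M_j)=0\qquad(i\ne j).
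\end{equation}
All the assumptions are preserved when $k$ is replaced by the function field of a geometrically integral $k$-variety.

We write $P_i(\D)$ and $n_i(\D)$ for the polytope and the degree of a system with respect to the decomposition $T=T_i\times(T/T_i)$. Elements of $E(T)$ will be viewed as changes of coordinates: the system stays fixed, and its degrees change.

\subsection{The untwisting construction.}
Let $r\ge2$ and $Y=T/T_1$. Let $\D$ be a system on $T$ with $1\le n_1(\D)<\frac98$. We use the notation of subsection \ref{image} for $T_1\times Y$. That construction does not depend on the coordinates on $Y$.

A rational map $Y\dashrightarrow T_1$ over $k$ is the same as a $\G$-invariant element $\varphi\in N_1\otimes K^*=\mathop{\rm Hom}(M_1,K^*)$. It has an order $\nu(\varphi)\in N_1$ along each $\nu\in\Val(Y)$. Consider the elementary change of coordinates replacing $\chi^u$ by $\chi^u/\varphi(u)$ for $u\in M_1$. It replaces $W_u$ by $\varphi(u)W_u$, so $P$ and $R$ are unchanged. The new $v_{\nu,w}$ and $\kappa_\nu(w)$ are the old $v_{\nu,w+\nu(\varphi)}$ and $\kappa_\nu(w+\nu(\varphi))$. In particular, $\D_Y$ is unchanged.

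Fix $j\ne1$ and put $F=\kb(Y/T_j)$, so that $K$ is the fraction field of $F[M_j]$. The letter $B$ will denote prime divisors of $F[M_j]$ and the corresponding elements of $\Val(Y)$. Put $Q=\frac1{qd}P_j(R)$. By definition,
\begin{equation}\label{below}
P_j(\D_Y)=Q+\sum_Bb_Y(B)\Newt(B).
\end{equation}
Here and in the next lemma, equalities of polytopes are understood up to translation.

\begin{lemma}\label{above}
$\displaystyle P_j(\D)=Q+\sum_B\big(\kappa_B(0)+b(v_{B,0})\big)\Newt(B)$.
\end{lemma}

\pf The prime divisors of the factorial ring $A=F[M_1\oplus M_j]$ are the horizontal divisors $G$ of $K[M_1]$ and the divisors $v_{B,0}$. Choose $V^\circ\subset A$ without common prime factors in $A$, and choose the $g_G$ to be prime elements of $A$. Then $W\subset A$ and $v_{B,0}(W)=0$, so $\kappa_B(0)=\psi_B(0)$ for all $B$.

Let $\Pi\subset(M_1\oplus M_j)_\RR$ be the Newton polytope of $W$ in $A$, and $\Pi_j$ its projection to $(M_j)_\RR$. The ring $\kb(T/T_j)[M_j]$ is a localization of $A$. If a prime of $A$ becomes a unit there, its polytope projects to a point. Hence
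$$
P_j(\D)=\tfrac1d\Pi_j+\sum_Bb(v_{B,0})\Newt(B).
$$

The space $W$ is $\G$-invariant up to units of $A$, so $\Pi$ is invariant up to translation. Take an element of $\G$ acting as $-1$ on $M_1$ and trivially on $M_j$. It preserves both projections $dP$ and $\Pi_j$ of $\Pi$, so it preserves $\Pi$ itself. Therefore $(x,y)\in\Pi$ implies $(0,y)\in\Pi$. In other words, $\Pi_j$ is the slice of $\Pi$ over $0\in M_1$.

This slice is the union of the polytopes $\sum\lambda_u\Newt(W_u)$ over $\lambda\in\Lambda_0$, which is $\frac1q\Newt(R)$. Extracting the common factor of $R\subset F[M_j]$, we get
$$
\tfrac1d\Pi_j=\tfrac1{qd}\Newt(R)=Q+\sum_B\psi_B(0)\Newt(B).
$$
The two displayed formulas give the assertion. \qed

\begin{lemma}\label{unique}
Suppose that $\ell(Q)\le\eps<\frac14$. Then for each $B$ there is at most one $w\in N_1$ with $\kappa_B(w)\le\eps$.
\end{lemma}

\pf Let $x$ be a vertex of $P$, and put
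$$
\delta=\psi_B(x)+\psi_B(-x)-2\psi_B(0).
$$
We first show that $\delta\le2\eps$. Take a non-zero $f\in W_{dx}W_{-dx}$. By convexity, for every $\nu\in\Val(Y)$,
$$
\nu(f^q)\ge qd\,(\psi_\nu(x)+\psi_\nu(-x))\ge2\nu(R).
$$
Write $R=gR^\circ$ with $R^\circ\subset F[M_j]$ free of common factors. Apply the inequality to the prime divisors of $F[M_j]$ and to its monomial valuations. We find that $f^q/g^2$ belongs to $F[M_j]$, and that its Newton polytope lies in $2\Newt(R^\circ)$. Moreover, it vanishes along $B$ to order at least $qd\delta$. So a translate of $\delta\Newt(B)$ lies in $2Q$, and $\delta\le2\eps$.

Now let $w\ne w'$ both satisfy $\kappa_B\le\eps$. Since $n(P)\ge1$, there is a vertex $x$ with $\la x,w-w'\ra\le-1$. Adding the inequalities
$$
\psi_B(x)+\la x,w\ra\ge\psi_B(0)-\eps,\qquad
\psi_B(-x)-\la x,w'\ra\ge\psi_B(0)-\eps,
$$
we obtain $\delta-1\ge-2\eps$. Hence $4\eps\ge1$, a contradiction. \qed

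\begin{proposition}\label{untwist}
If $n_j(\D_Y)<\frac98$, then after an elementary change of the coordinate $x_1$ we have $P_j(\D)=P_j(\D_Y)$.
\end{proposition}

\pf Put $\eps=\ell(P_j(\D_Y))$. By lemma \ref{chord}, $\eps<\frac14$. Formula (\ref{below}) shows that $\ell(Q)\le\eps$ and $b_Y(B)\le\eps$ for all $B$. Since $\eps<\frac12$, for each $B$ there is $w_B\in N_1$ with
$$
b_Y(B)=\kappa_B(w_B)+b(v_{B,w_B}).
$$
By lemma \ref{unique}, $w_B$ is the only vector with $\kappa_B(w_B)\le\eps$. So the map $B\mapsto w_B$ is $\G$-equivariant, and the set $\Sigma$ of those $B$ for which $w_B\ne0$ is finite.

Tori are unirational, so $T_j(k)$ is dense in $T_j$. Choose $y\in T_j(k)$ which, as an $F$-point, lies on no divisor of $\Sigma$. Let $U\subset K^*$ be the group of functions whose divisor on $\mathop{\rm Spec}F[M_j]$ is supported on $\Sigma$ and whose value at $y$ is 1. There is an exact sequence of $\G$-modules
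$$
0\to M_j\to U\to\ZZ^\Sigma\to0.
$$
Tensor it with $N_1$. By (\ref{coh}), the invariant element $(w_B)\in N_1\otimes\ZZ^\Sigma$ lifts to an invariant $\varphi\in N_1\otimes U$. Then $B(\varphi)=w_B$ for all $B$.

After the change of coordinates given by $\varphi$, we have $b_Y(B)=\kappa_B(0)+b(v_{B,0})$ for all $B$. It remains to compare (\ref{below}) with lemma \ref{above}. \qed

\medskip
For any system $\D$ on $T$, let $\mu(\D)$ be the infimum of the degrees $n_i(\D)$ over all $i$ and all changes of coordinates from $E(T)$.

\begin{proposition}\label{induction}
If $\mu(\D)>1$, then $K_T+\D$ is effective.
\end{proposition}

\pf We use induction on $r$. Replacing $\D$ by $s\D$ with $s\le1$, we may assume that $1<\mu(\D)<\frac98$. After a change of coordinates and a renumbering of the factors, $\mu(\D)\le n_1(\D)<\frac98$. So the system $\D_Y$ on $Y=T/T_1$ is defined. If $r=1$, we are done by proposition \ref{lift}.

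Let $r\ge2$. We claim that $\mu(\D_Y)\ge\mu(\D)$. Otherwise $n_j(\D_Y)<\mu(\D)$ for some $j$, after a change of coordinates from $E(Y)\subset E(T)$. Proposition \ref{untwist} then gives coordinates in which $n_j(\D)<\mu(\D)$, and this is impossible. Hence $K_Y+\D_Y$ is effective by induction, and proposition \ref{lift} applies. \qed

\medskip
\noindent{\sc Proof of theorem \ref{threshold}.} The minimum $\mu$ in the statement exists, since the degrees lie in $\frac12\ZZ_{\ge0}$. The threshold $c(V)$ does not depend on the coordinates, so $c(V)\le\mu$ by lemma \ref{easy}. If $t\mu>1$, then $K_T+(V,t,0)$ is effective by proposition \ref{induction}. Hence $c(V)\ge\mu$. \qed

\subsection{Results on fibrations and birational maps.}
Two more lemmas are needed for theorem \ref{main}.

\begin{lemma}\label{notfano}
If $r\ge2$, then $T$ is birational neither to a simple torus, nor to a terminal Fano variety over $k$ whose group of Weil divisor classes has rank $1$.
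\end{lemma}

\pf Let $V$ be an invariant subspace. By theorem \ref{threshold}, there are coordinates in which $c(V)=n_i(V)$ for some $i$. Let $V_1$ be spanned by 1 and a non-constant function from $k(T/T_i)$. Then
\begin{equation}\label{flat}
c(V^lV_1)\le n_i(V^lV_1)=l\,c(V)\quad\mbox{for all }l\ge1.
\end{equation}
In both cases of the lemma we find $V$ for which (\ref{flat}) fails for every two-dimensional $V_1$ defined over $k$.

Let $X$ be a Fano variety as in the statement, and let $V$ correspond to a very ample system $|-nK_X|$. Then $c(V)=n$. The space $V_1$ gives a pencil $\mathcal L\sim_\QQ-\delta K_X$ without fixed components, where $\delta>0$. Put $t=1/(ln+\delta)$. Since $X$ is terminal, the pair $(X,t\mathcal L)$ is canonical for large $l$. Hence $c(V^lV_1)\ge ln+\delta$.

Let $T'$ be a simple torus with invariant form $\Omega'$. Let $V$ be spanned by the Galois orbit of a non-trivial character, and put $P=P(V)$, $n=n(V)$. For $v\in\Val(T')$ we have $v(V)=-h_P(w)$. So
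\begin{equation}\label{toric}
\ord_v\Omega'-\tfrac1nv(V)=a-1+\tfrac1nh_P(w)\ge0.
\end{equation}
Together with lemma \ref{easy}, this gives $c(V)=n$.

We may assume that $V_1=V_1^\circ$ on $T'$. Let $x_0$ be the barycentre of $\Newt(V_1)$, and put $\delta=n(V_1)>0$ and $t=1/(ln+\delta)$. Take $l$ so large that $t\,\ell(\Newt V_1)\le\frac12$. For $\sigma=\chi^{mtx_0}\Omega'^{\,m}$, lemma \ref{key} gives
$$
\tfrac1m\ord_v\sigma-t\,v(V^lV_1)\ge\tfrac a2-1+t\big(l\,h_P(w)+h_{P(V_1)}(w)\big).
$$
The right side is non-negative if $w\ne0$ or $a\ge2$. In the remaining case $v$ is a divisor of $T'$, and the left side is zero. So again $c(V^lV_1)\ge ln+\delta$. \qed

\begin{lemma}\label{one}
Let $r=1$. Any birational map from $T$ to a simple torus $T'$ is a group isomorphism followed by a translation.
\end{lemma}

\pf Identify the function fields by means of the map. Take $V$ on $T'$ and $n=c(V)$ as in (\ref{toric}), and let $\lambda(v)$ be the left side of that formula. Let $\mathcal Z$ be the set of $v$ with $\lambda(v)=0$. By (\ref{toric}) and lemma \ref{key}, $\mathcal Z$ consists of all prime divisors of $T'$ and some monomial valuations of $T'$.

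Now we describe $\mathcal Z$ in terms of $T$; the symbols $a$, $w$, $P=P(V)$, $V=gV^\circ$ and $x_0$ refer to $T$. The group $E(T)$ consists of translations, so theorem \ref{threshold} gives $n(P)=n$. By lemma \ref{easy}, a suitable power $\Omega'^{\,m}$ is a constant multiple of $g^{m/n}\chi^{mx_0/n}\Omega^m$. Using lemmas \ref{key} and \ref{chord}, we get
$$
\lambda(v)=a-1+\tfrac1n\big(\la x_0,w\ra-v(V^\circ)\big)\ge\tfrac79a-1+\tfrac1nh_P(w).
$$
Therefore $\mathcal Z$ consists exactly of the prime divisors of $T$ and the finitely many valuations $v_w$ with $h_P(w)=n$.

Suppose that a prime divisor $G=\{f=0\}$ of $T'$ is one of these $v_w$. It has infinitely many translates in $T'$, so some translate $G_1=\{f_1=0\}$ is a divisor of $T$. Here $f_1$ is the translate of $f$ and has the same Newton polytope. The function $f_1/f$ has order $1$ along $G_1$, order $-1$ along $G$, and order $0$ along the other elements of $\mathcal Z$. So it is a Laurent polynomial on $T$, and one of its exponents $u$ satisfies
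$$
\la u,w\ra=-1,\qquad \la u,hw\ra\ge-1\ \mbox{ for all }h\in H.
$$
This contradicts definition \ref{sparse}, applied to $-u$ and $w$.

Thus all prime divisors of $T'$ are divisors of $T$, and the characters of $T$ are units on $T'$. This embeds $M$ into the character lattice of $T'$, with finite index because the dimensions agree. So each character of $T'$ has a power that is a unit on $T$, and is itself a unit on $T$. Hence the two tori have the same characters up to constant factors, as required. \qed

\medskip
\noindent{\sc Proof of theorem \ref{main}.} We use induction on $r$, simultaneously over all ground fields.

\medskip
(i) We may assume that the fibres of $\pi$ have positive dimension, so that they are uniruled. Let $V$ be spanned by 1 and a finite set of generators of $k(S)$. Take smooth projective models on which $\pi$ is a morphism and $V$ defines a free linear system pulled back from $S$. A form satisfying (\ref{eff}) for $(V,t,0)$ would give a non-zero regular pluricanonical form on a general fibre. So $c(V)=0$.

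By theorem \ref{threshold}, after a change of coordinates we have $n_i(V)=0$ for some $i$. Then $P_i(V)$ is a point, and since $1\in V$, we get $V\subset\kb(T/T_i)$. So $\pi$ factors through a map $T/T_i\dashrightarrow S$, whose geometric generic fibre is again rationally connected. The first assertion follows by induction.

As $\dim T_i\ge2$, the fibres cannot be curves, so $T$ is not ruled. The generic fibre of a Mori fibration is a terminal Fano variety with class group of rank 1. So lemma \ref{notfano}, applied over $k(T_J)$, shows that $|J|=r-1$ in that case.

\medskip
(ii) Let $T'$ be a torus birational to $T$. If $T'$ is simple, apply lemmas \ref{notfano} and \ref{one}. Otherwise $T'$ has a subtorus $S'$ different from 1 and $T'$. By (i), we may identify the map $T'\to T'/S'$ birationally with a projection $T\to T_J$. Both $J$ and its complement $I$ are non-empty. By induction, $T'/S'\simeq T_J$.

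Over $k'=k(T_J)$, the generic fibre is a torsor under $S'_{k'}$ birational to $(T_I)_{k'}$. The latter has a dense set of $k'$-points, so the torsor is trivial. By induction, $S'_{k'}\simeq(T_I)_{k'}$. The absolute Galois group of $k'$ maps onto $\G$, so $S'\simeq T_I$. Finally, any extension of $T_J$ by $T_I$ splits, by (\ref{coh}).

\medskip
(iii) For $r=1$ this is lemma \ref{one}. Let $r\ge2$ and $\theta\in\Bir(T)$. Apply (i) to the composition of $\theta$ with the projection to $T/T_1$. After composing $\theta$ with an element of $E(T)$, it covers a birational map $T_J\dashrightarrow T/T_1$. By (ii) these two tori are isomorphic, and comparing their splitting fields gives $J=\{2,\dots,r\}$. By induction, we may assume that the map of the base is the identity. Now lemma \ref{one} over $k(T/T_1)$ shows that $\theta$ is an automorphism of $T_1$ followed by an elementary transformation.

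\medskip
(iv) We have $A_1\cap A_2=T(k)$, and $A_i$ preserves the degree $n_i$. Let $V$ be invariant with $n_1(V)\ge n_2(V)$ and $n_1(V)>0$. We claim that
\begin{equation}\label{pp}
n_2(\gamma^*V)>n_1(V)\quad\mbox{for all }\gamma\in A_1\setminus T(k).
\end{equation}
Translations preserve both degrees, so we may assume that $\gamma$ is the change of coordinates given by some $\varphi:T_2\dashrightarrow T_1$. Put $\D=(V,1/n_1(V),0)$, so that $n_1(\D)=1$.

If (\ref{pp}) fails, then $n_2(\D)\le1$ both before and after the change. By lemmas \ref{chord} and \ref{above}, the numbers $\ell(Q)$, $\kappa_B(0)$ and $\kappa_B(B(\varphi))$ are all at most $\frac29$. Lemma \ref{unique} gives $B(\varphi)=0$ for all $B$. So $\varphi$ is an invariant element of $N_1\otimes(\kb^*\oplus M_2)$, and it is constant by (\ref{coh}). This proves (\ref{pp}). The same holds with the indices exchanged.

Choose $V$ with $n_1(V)=n_2(V)>0$, for instance a product of suitable powers of invariant spaces on the two factors. Apply to it, one after another, elements taken alternately from $A_1\setminus T(k)$ and $A_2\setminus T(k)$. By (\ref{pp}), the larger of the two degrees increases at each step. So a non-empty reduced word never lies in $T(k)$, and $E(T)=A_1*_{T(k)}A_2$. \qed

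\begin{corollary}
Any $k$-torus acting faithfully by birational transformations on $T$ is conjugate in $\Bir(T)$ to one of the subtori $T_I$ acting by translations.
\end{corollary}

\pf A faithful action of a torus $S'$ is generically free, so the generic fibre of the rational quotient is an $S'$-torsor. By theorem \ref{main}, the quotient map can be identified with a projection $T\to T_J$. As in the proof of (ii), the torsor is trivial and $S'\simeq T_I$, where $I$ is the complement of $J$. So $T$ with the given action is equivariantly birational to $T_I\times T_J$. \qed

\subsection{Examples.}\label{ex}
Let $p$ be an odd prime, $\zeta$ a primitive $p$-th root of unity, and $L/k$ a cyclic extension of degree $2p$. For a non-zero ideal $\mathfrak a\subset\ZZ[\zeta]$, let $T_{\mathfrak a}$ be the torus split by $L$ with character lattice $\mathfrak a$, on which a fixed generator of $\Gal(L/k)$ acts as $-\zeta$. It depends only on the class of $\mathfrak a$.

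\begin{proposition}\label{examples}
For $p\ge11$, there are at most $68^p$ ideal classes for which $T_{\mathfrak a}$ is not sparse. Their proportion in the class group tends to $0$ as $p\to\infty$.
\end{proposition}

\pf We have $-1\in H$, and $H^1(H,N)=0$ because $1+\zeta$ is a unit. Identify $N$ with $\mathfrak a^{-1}\mathfrak d^{-1}$ by the trace form, where $\mathfrak d$ is the different.

Suppose that $T_{\mathfrak a}$ is not sparse. Then there are non-zero $u$ and $w$ for which all the integers $a_i=\Tr(\zeta^iuw)$ satisfy $|a_i|\le8$. The element
$$
y=puw=\sum_{i=0}^{p-1}a_i\zeta^{-i}
$$
is one of at most $17^p$ non-zero elements of $\ZZ[\zeta]$. The integral ideal $u\mathfrak a^{-1}$ divides $(y)$, since $pw\mathfrak a\subset p\mathfrak d^{-1}$ is integral.

The norm of $y$ is at most $(8p)^{p-1}<p^{2p}$, and every prime ideal of $\ZZ[\zeta]$ has norm at least $p$. So $(y)$ has fewer than $2p$ prime factors, counted with multiplicity, and at most $4^p$ divisors. This leaves at most $68^p$ possibilities for the class of $\mathfrak a$.

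Finally, the class number is at least the relative class number $h_p^-$, and $\log h_p^-\sim\frac14p\log p$ (\cite{Was}, theorem 4.20). \qed

\medskip
A number field has infinitely many linearly disjoint cyclic extensions of degree $2p$, and so does ${\mathbb C}(t)$. So over these fields theorem \ref{main} applies with any number of factors.

\begin{remark}
The condition on the splitting fields cannot be dropped. For a fixed $L$, Steinitz's theorem gives $T_{\mathfrak a}\times T_{\mathfrak b}\simeq T_{\mathfrak a'}\times T_{\mathfrak b'}$ whenever $\mathfrak{ab}$ and $\mathfrak a'\mathfrak b'$ have the same class. Such a product is therefore fibred over every torus $T_{\mathfrak a'}$, and statement (i) fails for it even when both factors are sparse.
\end{remark}

\end{document}
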